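\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}\newcommand{\cN}{\mathcal N}\newcommand{\cH}{\mathcal H}
\renewcommand{\d}{\mathrm d}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{Loglinear Hawkes processes: sharp stability conditions, transience and Gaussian moment bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A loglinear Hawkes process is known to be stable when its memory function has bounded support and lies below a two-step envelope with a deep enough negative step. We determine which envelopes guarantee stability. To a function $H$ of any shape, with bounded or unbounded support, we attach a deterministic number $\Gamma(H)$. If it is finite, all memory functions below a small perturbation of $H$ are stable in total variation, and their counts have Gaussian tails. If it is infinite and $H$ is bounded, there are transient memory functions below arbitrarily small perturbations of $H$. For two-step envelopes we find the exact threshold, and we show that stability can fail at the threshold itself. For a single refractory Lipschitz memory function of bounded support, we characterize exponential stability by a reflection equation.
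\end{abstract}

\section{Introduction}

Hawkes processes describe sequences of events in which each event changes the rate of the later ones. The linear model goes back to \cite{Hawkes} and the nonlinear one to \cite{BM}. We study the loglinear model, that is, simple point processes $N$ on $\R$ with stochastic intensity
\begin{equation}\label{eq:dyn}
\lambda(t)=\exp\Bigl\{\nu+\int_{(-\infty,t)}h(t-s)\,N(\d s)\Bigr\},
\end{equation}
where $\nu\in\R$ and the memory function $h$ may take both signs.

The stability results of \cite{BM,CGMT,RDL} use Lipschitz or boundedness assumptions on the rate function. They do not apply to \eqref{eq:dyn} once $h$ has a positive part. A branching construction of nonlinear Hawkes processes is given in \cite{CL}. For the rectified linear rate function, the stability region of a discrete-time model with two lags is described in \cite{CMM}, and \cite{BK} proves that stationarity of multivariate models is undecidable.

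The closest work is that of Bielecki, Jakubowski, Kirchner and Niew\k{e}g\l{}owski \cite{BJKN}. They consider \emph{enveloped} memory functions, for which
\begin{equation}\label{eq:env}
h\le-a\ \text{ on }(0,\delta],\qquad h\le b\ \text{ on }(\delta,s_0],\qquad h=0\ \text{ on }(s_0,\infty),
\end{equation}
with $a>0$, $b\ge0$, $\delta=p^{(-)}\Delta$ and $s_0=(p^{(-)}+p^{(+)})\Delta$. They prove stability in total variation, and finiteness of some exponential moment, if $(p^{(+)}+1)b<a$ \cite[Theorems 8--12]{BJKN}. Put
\[
k:=\lceil s_0/\delta\rceil-1=\lceil p^{(+)}/p^{(-)}\rceil .
\]
With the best bin width $\Delta$, their condition reads $(k+1)b<a$. To our knowledge, no weaker condition has been proved.

We show that all functions satisfying \eqref{eq:env} are stable for all $\nu$ \emph{if and only if} $kb<a$ (Theorem~\ref{thm:threshold}). More generally, we give a condition $\Gamma(H)<\infty$ on an envelope $H$ of arbitrary shape. It is sufficient for stability, also with infinite memory (Theorem~\ref{thm:stab}), and it is necessary if stability is to survive small perturbations of the envelope (Theorem~\ref{thm:char}). For a single Lipschitz memory function with bounded support and $h(0+)<0$, Theorem~\ref{thm:fluid} gives a necessary and sufficient condition for exponential stability. We do not decide stability for every single pair $(\nu,h)$. For instance, sums of exponentials with $\int h=0$ remain open.

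Several of our tools are borrowed. Pathwise domination of bin counts is the strategy of \cite{BJKN}, although our bound and its proof are different. The coupling combines the Poisson embedding of \cite{BM} with Borovkov's renovating events \cite{Bor}. The Fourier condition in Proposition~\ref{prop:gain} is the classical criterion for superstability of a pair potential \cite{Ruelle}. Theorem~\ref{thm:fluid} follows the fluid limit method of \cite{RS,Dai}; a reflection problem of the same type arises for loss queues in \cite{WC}. As in \cite{BK}, we prove transience by making the process follow a deterministic recursion on a growing scale. Here the recursion has to be encoded in the memory function of a single process.

Section~\ref{sec:mot} explains our condition and Section~\ref{sec:def} fixes the setting. Section~\ref{sec:dom} bounds the bin counts. Sections~\ref{sec:stab}, \ref{sec:trans} and \ref{sec:mom} treat stability, transience and moments. The proofs are in Section~\ref{sec:proofs}.

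\section{Motivation}\label{sec:mot}

In neuroscience, \eqref{eq:dyn} models the spikes of a neuron, and models fitted to data often produce diverging firing rates \cite{GDT}. A fitted memory function is known only up to an error. It is therefore useful to have a guarantee that covers every $h$ below a given upper bound.

The exponential rate function suggests the form of such a guarantee. Spikes are very unlikely when the integral in \eqref{eq:dyn} is very negative. So a large cluster can appear only if almost every one of its spikes finds this integral above a fixed level. Whether arbitrarily large clusters of this kind exist is a deterministic question about $h$. It is the question that $\Gamma(h)$ answers.

\section{Definition and representation}\label{sec:def}

Let $\cH$ be the set of left-continuous functions $h:(0,\infty)\to\R$ that are bounded above and satisfy
\[
\int_{t_0}^\infty t\,\sup_{s\ge t}|h(s)|\,\d t<\infty\qquad\text{for some }t_0 .
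\]
We extend them by zero to $(-\infty,0]$. Every enveloped memory function belongs to $\cH$.

The \emph{bins} are the intervals $\Delta_n=(n-1,n]$. For a measure $\mu$ and a function $f$ vanishing on $(-\infty,0]$, put
\[
\mu_n:=\mu(\Delta_n),\qquad \|\mu\|:=\sup_n\mu_n,\qquad \langle f\rangle:=\sum_{l\ge0}\ \sup_{|t-l|<1}|f(t)| .
\]
Then $\int|f(t-s)|\,\mu(\d s)\le\langle f\rangle\|\mu\|$ for all $t$.

Given $h\in\cH$, fix a large integer $n_0$. Put $\beta(l):=\sup_{t>l-1}|h(t)|$ for $l>n_0$, and $\beta(l):=\max\{1,\sup h,\beta(n_0+1)\}$ for $0\le l\le n_0$. The sequence $\beta$ is nonincreasing and $\sum_l l\beta(l)<\infty$. For $t\in\Delta_n$, $s\in\Delta_m$ and $m\le n$ we have
\[
h(t-s)\le\beta(n-m),\qquad\text{and}\qquad |h(t-s)|\le\beta(n-m)\ \text{ if }n-m>n_0 .
\]
An initial condition is a locally finite simple counting measure $\kappa$ on $(-\infty,0]$. We call it \emph{admissible} if
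\[
\sum_{n\ge1}I_n<\infty,\qquad\text{where}\quad I_n:=\sum_{m\le0}\beta(n-m)\,\kappa_m .
\]
A random initial condition with $\sup_m\E\kappa_m<\infty$ is a.s.\ admissible. If $h$ vanishes on $(L,\infty)$, we take $n_0=\lceil L\rceil$. In that case every $\kappa$ is admissible, points before $-L$ can be discarded, and we write $|\kappa|:=\kappa((-L,0])$.

Let $\cN$ be a unit Poisson random measure on $\R\times(0,\infty)$, with filtration $(\F_t)$. By \cite[Theorem 1 and Remark 1]{BJKN}, the process with initial condition $\kappa$ is unique in law up to its explosion time. It can be realized by accepting, in time order, the points $(t,z)$ of $\cN$ with $t>0$ and $z\le\lambda(t)$. We always use this realization. There is no explosion if $h\le0$ near zero \cite[Theorem 2(i)]{BJKN}.

\begin{definition}[Stability and transience]
The pair $(\nu,h)$ is \emph{stable} if there is a stationary solution $N^*$ of \eqref{eq:dyn} on $\R$ such that, for each admissible $\kappa$, the process $N$ does not explode and
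\[
d_\kappa(t):=\bigl\|\mathcal L(N(\cdot+t)|_{(0,\infty)})-\mathcal L(N^*|_{(0,\infty)})\bigr\|_{\mathrm{TV}}\longrightarrow0 .
\]
It is \emph{transient} if $h$ vanishes on some $(L,\infty)$ and $N((t-L,t])\to\infty$ a.s.\ for every $\kappa$.
\end{definition}

Stability extends to random, a.s.\ admissible initial conditions by conditioning. A transient pair has no stationary solution. Below, $C$ and $c$ denote positive constants that may change from line to line and do not depend on $\kappa$.

\section{Bin count domination}\label{sec:dom}

\begin{definition}[Gain]
A \emph{train} is a finite sum $\mu=\sum_jm_j\delta_{t_j}$ with $t_1<t_2<\cdots$ and $m_j>0$. It is \emph{feasible} for $h$ if
\[
m_j\le1\qquad\text{and}\qquad\sum_{i<j}h(t_j-t_i)\,m_i\ge-1\qquad\text{for all }j .
\]
The \emph{gain} of $h$ is $\Gamma(h):=\sup\{\|\mu\|:\mu\text{ feasible for }h\}$.
\end{definition}

The gain is nondecreasing in $h$. By scaling, if $m_j\le x$ and the sums above are at least $-x$, then $\|\mu\|\le\Gamma(h)x$.

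\begin{proposition}[Finite gain]\label{prop:gain}
A function $h\in\cH$ has finite gain in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $h\le-a$ on $(0,\delta]$, and $\sum_{l\ge1}\sup_{(l\delta,(l+1)\delta]}h^+<a$.
\item $h\le f$, where $f\in\cH$ extends continuously to $[0,\infty)$, $\int_0^\infty f<0$, and $\int_0^\infty f(t)\cos(\omega t)\,\d t\le0$ for all $\omega$.
\item $\langle(h-H)^+\rangle\le1/(2\Gamma(H))$ for some $H\in\cH$ of finite gain.
\end{enumerate}
\end{proposition}

\begin{theorem}[Bin count domination]\label{thm:dom}
Let $h\in\cH$, $\Gamma(h)<\infty$ and $\nu\in\R$. There are i.i.d.\ variables $K_n\ge1$, $n\in\Z$, each the same function of the shifted restriction of $\cN$ to $\Delta_n\times(0,\infty)$, with $\P(K_n>y)\le Ce^{-cy^2}$, such that for every admissible $\kappa$
\begin{equation}\label{eq:dom}
N_n\le C\max_{1\le m\le n}g(n-m)\,(K_m+I_m),\qquad n\ge1 .
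\end{equation}
Here $g(l)=(1+\epsilon l)^{-1}$ for some $\epsilon>0$. If $h$ has bounded support, one can take $g(l)=e^{-\epsilon l}$.
\end{theorem}

\section{Stability}\label{sec:stab}

\begin{theorem}[Stability]\label{thm:stab}
Let $h\in\cH$ and $\Gamma(h)<\infty$. Then $(\nu,h)$ is stable for every $\nu$. In law, $N^*$ is the only stationary solution whose past is a.s.\ admissible. If $h$ vanishes on $(L,\infty)$, then for all $\kappa$ and $t\ge0$
\begin{align}
d_\kappa(t)&\le C(1+|\kappa|)\,e^{-ct},\label{eq:rate}\\
\E_\kappa N((t-L,t])&\le C(1+|\kappa|e^{-ct}).\label{eq:mean}
\end{align}
\end{theorem}

For a regular memory function we can say exactly when these exponential bounds hold. Let $h$ be Lipschitz on $(0,\infty)$ and zero on $(L,\infty)$, with $h(0+)=-a<0$. For a finite measure $\kappa$ on $(-L,0]$ consider the reflection equation
\begin{equation}\label{eq:fluid}
y(t)=(\Phi y)(t):=\frac1a\sup_{0<s\le t}\Bigl(\int h(s-r)\,\kappa(\d r)+\int_0^sh'(s-r)\,y(r)\,\d r\Bigr)^+,\qquad t>0 .
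\end{equation}
Since $|\Phi y-\Phi\tilde y|(t)\le C\int_0^t|y-\tilde y|$, it has a unique locally bounded solution $y_\kappa$.

\begin{theorem}[Exponential stability]\label{thm:fluid}
For such $h$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is $T>L$ such that $y_\kappa(T)-y_\kappa(T-L)\le|\kappa|/2$ for all finite measures $\kappa$ on $(-L,0]$.
\item For every $\nu$, the pair $(\nu,h)$ is stable and satisfies \eqref{eq:rate} and \eqref{eq:mean}.
\item For some $\nu$, the bound \eqref{eq:mean} holds.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:stab}, finite gain implies (i). The converse is false, as the next example shows. Its verification uses a multiplier in the manner of \cite{ZF}.

\begin{example}\label{ex:gap}
Let $\vartheta=0.99$, $r=300$ and $\delta=1/(4r)$. Let $\rho$ be a smooth probability density supported in $(1,1+\delta/(10r))$. On $(0,4\delta]$ let $f$ interpolate linearly the values $-1,-1,0,0,\frac23,\frac23,0$ at $0,\delta,2\delta,3\delta,3.2\delta,3.8\delta,4\delta$, and let $f=0$ elsewhere. Then $H=\sum_{n=0}^{r-1}\vartheta^n\rho^{*n}*f$ satisfies Theorem~\ref{thm:fluid}(i), and $\Gamma(H)=\infty$.
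\end{example}

For bounded $h$, the next result improves the necessary condition $\int h\le e^{-1-\nu}$ of \cite[Proposition 1]{BJKN}.

\begin{proposition}[Necessary condition]\label{prop:nec}
Let $h\in\cH$ be bounded. If \eqref{eq:dyn} has a stationary solution with finite mean intensity, then $\int_0^\infty e^{-\gamma t}h(t)\,\d t\le0$ for all $\gamma\ge0$.
\end{proposition}

Sums of exponentials are a common choice in applications \cite{Tru}. They are covered in \cite[Example 3(iii)]{BJKN} only after truncation.

\begin{corollary}[Sums of exponentials]\label{cor:exp}
Let $h(t)=\sum_j\alpha_je^{-\gamma_jt}$ be a finite sum with $\gamma_j>0$, where $\gamma_i\ge\gamma_j$ whenever $\alpha_i<0<\alpha_j$. If $\sum_j\alpha_j/\gamma_j<0$, then $(\nu,h)$ is stable for every $\nu$. If $\sum_j\alpha_j/\gamma_j>0$, no $\nu$ admits a stationary solution with finite mean intensity.
\end{corollary}

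\section{Transience}\label{sec:trans}

We now show that no weaker condition on an envelope is possible.

\begin{theorem}[Characterization of stabilizing envelopes]\label{thm:char}
Let $H\in\cH$ be bounded.
\begin{enumerate}[label=(\roman*)]
\item If $\Gamma(H)<\infty$, there is $\varepsilon>0$ such that every $h\in\cH$ with $\langle(h-H)^+\rangle\le\varepsilon$ is stable for every $\nu$.
\item If $\Gamma(H)=\infty$, then for every $\varepsilon>0$ there is a bounded $h\in\cH$ of bounded support, with $\langle(h-H)^+\rangle\le\varepsilon$, that is transient for every $\nu$.
\end{enumerate}
\end{theorem}

One cannot take $\varepsilon=0$ in (ii): we have $\Gamma(0)=\infty$, while a nonpositive $h$ is never transient. For the envelopes of \cite{BJKN} no perturbation is needed.

\begin{theorem}[Exact threshold]\label{thm:threshold}
Let $a>0$, $b\ge0$, $0<\delta\le s_0$ and $k=\lceil s_0/\delta\rceil-1$.
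\begin{enumerate}[label=(\roman*)]
\item If $kb<a$, every $h\in\cH$ satisfying \eqref{eq:env} has finite gain, and so is stable for every $\nu$.
\item If $kb>a$, some $h\in\cH$ satisfying \eqref{eq:env} is transient for every $\nu$.
\item If $kb=a$, some $h\in\cH$ satisfying \eqref{eq:env} is transient for all sufficiently large $\nu$.
\end{enumerate}
\end{theorem}

Both theorems rest on one construction. It forces the points into short bursts whose sizes follow a prescribed recursion.

\begin{definition}[Circuit]
A \emph{circuit} consists of a number $a>0$, an integer $J\ge3$ and the following data.
\begin{itemize}
\item Strictly increasing \emph{sites} $(t_j)_{j\in\Z}$ with $t_{j+J}=t_j+P$, where $t_1,\dots,t_J,P$ are linearly independent over $\mathbb Q$.
\item A number $L$ outside $D:=\{t_j-t_i:i,j\in\Z\}$, with $t_j-t_{j-3}<L$ for all $j$. We write $i\prec j$ if $0<t_j-t_i<L$, and we let $q$ be the least integer with $t_j-t_{j-q}>L$ for all $j$.
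\item Real numbers $c_{ij}=c_{i+J,j+J}$ for $i\prec j$, with $c_{ij}=0$ if $i\equiv j \pmod J$.
\item A nonempty $J$-periodic set of indices, called \emph{timers}. For a timer $j$ we require $c_{j-1,j}>0$ and $c_{ij}=0$ for $i\ne j-1$.
\end{itemize}
\end{definition}

Fix a circuit, $\nu\in\R$ and constants $\Lambda\ge1$, $\theta>0$, $C_1>0$. Consider numbers $M_j\ge0$ for $j>-q$, and errors $\xi_j\ge0$ with $\xi_1+\dots+\xi_j\le C_1j$ for all $j\ge1$. Put $X_j:=\max_{j-q\le i<j}M_i$. An index $j\ge1$ is \emph{safe} if
\[
\min_{j-q\le i<j}M_i\ge X_j/\Lambda\qquad\text{and}\qquad|\nu|+C_1j\le\theta X_j .
\]
We call $(M_j,\xi_j)$ a \emph{run} if, whenever $1,\dots,j$ are all safe,
\begin{align}
\tfrac13c_{j-1,j}M_{j-1}\le aM_j&\le\tfrac43c_{j-1,j}M_{j-1}&&\text{if $j$ is a timer},\label{eq:timer}\\
\Bigl|aM_j-\Bigl(\nu+\sum_{i\prec j}c_{ij}M_i\Bigr)^+\Bigr|&\le\xi_j&&\text{otherwise}.\label{eq:ord}
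\end{align}

\begin{lemma}[Bursts]\label{lem:burst}
Given a circuit and constants $\Lambda\ge1$, $B_0>0$, $\eta_0>0$, there are a bounded $h\in\cH$ vanishing on $(L,\infty)$ and a constant $C_1$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For each $r\in(0,L]$, one of three cases holds: $h(r)\le-B_0$; or $r\le\eta_0$ and $h(r)=-a$; or $|r-(t_j-t_i)|\le\eta_0$ and $h(r)\le c_{ij}$ for some $i\prec j$.
\item For all sufficiently small $\theta$ and all $\nu$: if there are positive integers $M_{1-q},\dots,M_0$ such that all indices are safe in every run with these starting values, then $(\nu,h)$ is transient.
\end{enumerate}
\end{lemma}

\section{Gaussian moments}\label{sec:mom}

\begin{theorem}[Gaussian moments]\label{thm:mom}
Assume that $h\in\cH$ has finite gain or satisfies Theorem~\ref{thm:fluid}(i). For every $\nu$ there is $c>0$ such that
\[
\E\,e^{c(N^*_1)^2}<\infty\qquad\text{and}\qquad\sup_{n\ge1}\E_\kappa\,e^{cN_n^2}<\infty\quad\text{for every admissible }\kappa .
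\]
If $h$ is bounded, then also $\P(N_1^*\ge n)\ge e^{-Cn^2}$ for $n\ge1$.
\end{theorem}

In particular, the stationary counts have exponential moments of all orders, and the exponent $2$ cannot be raised.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
Let $\mu$ be feasible for $h$, and let $n(j)$ be the index of the bin containing $t_j$.

(i) Let $b'<a$ be the sum in the hypothesis, and let $X$ be the largest mass of an interval $[x,x+\delta)$. Let $t_j$ be the last atom in a maximizing interval. Then $\mu([t_j-\delta,t_j))\ge X-1$, so feasibility gives $-1\le-a(X-1)+b'X$. Hence $X\le(1+a)/(a-b')$.

(ii) The train is also feasible for $f$. Put $F(t)=f(|t|)$, with $F(0)=f(0+)$. Then $\hat F\le0$, and $\hat F\le-c$ on some interval $[-\omega_0,\omega_0]$ with $0<\omega_0\le1$. The function $\varphi(t)=(\sin(\omega_0t/2)/(\omega_0t/2))^2$ is nonnegative and at least $1/2$ on $[-1,1]$. Its Fourier transform is bounded and supported in $[-\omega_0,\omega_0]$. By Fourier inversion, every train $\sigma$ satisfies
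\[
-\iint F(t-s)\,\sigma(\d s)\sigma(\d t)\ge c\iint\varphi(t-s)\,\sigma(\d s)\sigma(\d t)\ge cQ,\qquad Q:=\sum_n\sigma_n^2 .
\]
Fix $n^*$ and $\gamma>0$. Put $w_n=(1+\gamma|n-n^*|)^{-1}$ and $\sigma=\sum_jw_{n(j)}m_j\delta_{t_j}$. Since $|w_n-w_m|\le\gamma|n-m|w_m$, feasibility gives
\[
\sum_{i<j}f(t_j-t_i)\,w_{n(i)}m_i\ge-w_{n(j)}-C\gamma\sum_{l\ge1}l\beta(l)\,\sigma_{n(j)-l},
\]
where $\beta$ is the sequence attached to $f$. Multiply by $w_{n(j)}m_j$ and sum over $j$. Use $m_j\le1$ for the diagonal of the double integral, and then the Cauchy--Schwarz inequality. This yields
\[
cQ\le C\sum_nw_n\sigma_n+C\gamma Q\le C\Bigl(\sum_nw_n^2\Bigr)^{1/2}Q^{1/2}+C\gamma Q .
\]
For small $\gamma$, this bounds $\mu_{n^*}^2\le Q$ uniformly in $\mu$ and $n^*$.

(iii) The sums formed with $H$ are at least $-1-\langle(h-H)^+\rangle\|\mu\|$. Hence $\|\mu\|\le\Gamma(H)+\|\mu\|/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
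\step{Step 1 (exceptional points).} Let $K_m$ be the least integer $y\ge1$ with $\cN(\Delta_m\times(0,e^{-y}])\le y$. Then $\P(K_m>y)\le e^{-y(y+1)}$ for integers $y\ge1$. Call an accepted point $(t,z)$ with $t\in\Delta_m$ \emph{exceptional} if $z\le e^{-K_m}$. There are at most $K_m$ such points. Every other accepted point in $\Delta_m$ satisfies
\[
\int_{(0,t)}h(t-s)\,N(\d s)\ge-k_m,\qquad k_m:=K_m+|\nu|+I_m .
\]

\step{Step 2 (a weighted train).} Put $G=1/g$, so that $G(l+l')\le G(l)G(l')$. Choose $\epsilon$ so small that $\Gamma(h)\sum_l\beta(l)(G(l)-1)\le1/2$. Fix $n$, and put $w_m=g(n-m)$ and $x=\max_{1\le m\le n}w_mk_m\ge1$.

Take any finite initial segment of the points of $N$ in $(0,n]$ and delete the exceptional ones. Give each remaining point in $\Delta_m$ the mass $w_m\le1$, and call the resulting train $\mu$. For an atom $t\in\Delta_m$, with $s$ running over the earlier atoms,
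\[
w_m\sum_sh(t-s)\ge-w_mk_m-\sum_{1\le m'\le m}\beta(m-m')\,w_mk_{m'}\ge-x\Bigl(1+\sum_l\beta(l)G(l)\Bigr).
\]
Here we used $1\le w_m/w_{m'}\le G(m-m')$. The same inequalities give
\[
w_m\sum_sh(t-s)-\int_{(0,t)}h(t-s)\,\mu(\d s)\le\|\mu\|\sum_l\beta(l)(G(l)-1).
\]
The definition of the gain now yields $\|\mu\|\le Cx+\|\mu\|/2$. The segment therefore has at most $\mu_n+K_n\le Cx$ points in $\Delta_n$. This bound does not depend on the segment, so it proves nonexplosion and \eqref{eq:dom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We use only the conclusion of Theorem~\ref{thm:dom}.

\step{Step 1 (a stationary bound).} Put $Y_n=\sup_{m\le n}g(n-m)K_m\ge1$. This sequence is stationary. Since $g(l)\le(1+\epsilon l)^{-1}$, a union bound gives $\P(Y_n>y)\le Ce^{-cy^2}$. For $r\in\Z$ let $N^r$ be the process driven by $\cN$ that starts at time $r$ with an empty past, and let $\lambda^r$ be its intensity. By \eqref{eq:dom}, for a constant $C_0$,
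\begin{equation}\label{eq:Y}
N^r_n\le C_0Y_n\quad(n\in\Z),\qquad N_n\le C_0(Y_n+I_1)\quad(n\ge1).
\end{equation}

\step{Step 2 (renovating events).} Fix an admissible $\kappa$. For integers $n>s$ put
\[
\epsilon_{s,n}=I_{n-s}+C_0(1+I_1)\sum_{m\le s}\beta(n-m)Y_m .
\]
These variables are $\F_s$-measurable, and $\sum_{n>s}\epsilon_{s,n}$ has finite mean. If $N'$ is one of the processes $N^r$ with $r\le s$, or if $N'=N$ and $s\ge0$, then
\begin{equation}\label{eq:past}
\sum_{m\le s}\beta(n-m)N'_m\le\epsilon_{s,n},\qquad n>s .
\end{equation}
Choose an integer $\ell\ge n_0$ so large that the event $E_s=\{2C_0\,\E[Y_0]\sum_{n>s+\ell}\sinh\epsilon_{s,n}\le1/2\}$ has positive probability. Let $A_s$ be the event that $\cN$ has no point $(t,z)$, with $t\in\Delta_n$, in either of the regions
\[
\{s<n\le s+\ell,\ \log z\le\nu+\epsilon_{s,n}\},\qquad\{n>s+\ell,\ |\log z-\log\lambda^{s+\ell}(t)|\le\epsilon_{s,n}\}.
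\]
The first region is $\F_s$-measurable and has finite area. So, given $\F_s$, it is empty with positive probability. The second region is predictable. The process $N^{s+\ell}$ is independent of $\F_{s+\ell}$, and $\E\int_{\Delta_n}\lambda^{s+\ell}=\E N_n^{s+\ell}\le C_0\E Y_0$. Hence, on $E_s$, the expected number of points in the second region given $\F_{s+\ell}$ is at most $1/2$. It follows that $\P(A_s)>0$.

On $A_s$, each process $N'$ in \eqref{eq:past} has no point in $(s,s+\ell]$. From then on, its log-intensity on $\Delta_n$ is within $\epsilon_{s,n}$ of $\log\lambda^{s+\ell}$, as long as the two processes agree. A first disagreement would therefore be a point of $\cN$ in the second region. So $N'=N^{s+\ell}$ on $(s,\infty)$.

\step{Step 3 (coupling).} The events $A_s$ are translates of one another under an ergodic shift. Almost surely they occur for infinitely many positive and infinitely many negative $s$. Thus, as $r\to-\infty$, the processes $N^r$ are eventually constant on every half-line $(s,\infty)$.

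Their limit $N^*$ is adapted and invariant in law under integer shifts, and $N^*_n\le C_0Y_n$. By dominated convergence, $\lambda^r(t)$ converges to the expression \eqref{eq:dyn} for $N^*$. Almost surely no point of $\cN$ lies on the graph of this predictable limit, so $N^*$ solves \eqref{eq:dyn}. Moreover, $N=N^*$ after the first $s\ge0$ for which $A_s$ occurs. Hence the total variation distance between the laws of $N$ and $N^*$ on $(t,\infty)$ tends to zero.

\step{Step 4 (stationarity and uniqueness).} Let $\tilde N$ be a solution on $\R$ that is invariant in law under integer shifts and has an a.s.\ admissible past. Condition on that past and apply Step 3 along integer times. We find that $\tilde N$ and $N^*$ have the same law on $(0,\infty)$, and hence on $\R$. This proves uniqueness. Applied to $\tilde N=N^*(\cdot+x)$, $x\in\R$, it also shows that $N^*$ is stationary.

\step{Step 5 (bounded support).} We may assume that $L$ is an integer. Then $I_m\le C|\kappa|1\{m\le L\}$. For $n\ge0$ put
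\[
Z_n=e^{-\epsilon n}|\kappa|+\sum_{m\le n}e^{-\epsilon(n-m)}K_m .
\]
By \eqref{eq:dom}, both $N$ and $N^*$ have at most $CZ_n$ points in $(n-L,n]$. This gives \eqref{eq:mean}.

Let $D_n$ be the event that $\cN$ has no point in $(n,n+L]\times(0,e^{\nu+C\beta(0)Z_n}]$. On $D_n$ both processes are empty on $(n,n+L]$, so they agree from then on. We have $\P(D_n\mid\F_n)=p(Z_n)$ with $p$ positive and decreasing. For any $R>0$,
\[
\E[(R+Z_{n+L})1_{D_n^c}\mid\F_n]\le R(1-p(Z_n))+e^{-\epsilon L}Z_n+C' ,
\]
where $C'$ does not depend on $R$. Choose $z_0$ with $(1-e^{-\epsilon L})z_0\ge2C'$, and then $R$ with $Rp(z_0)\ge2C'$. Treating $Z_n\le z_0$ and $Z_n>z_0$ separately, we see that the right side is at most $\varrho(R+Z_n)$ for some $\varrho<1$. Iterating over $n=0,L,2L,\dots$ gives \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluid}]
\step{Step 1 (approximation).} Write $n(t)=N((0,t])$. We claim that, for all $T,\varepsilon>0$, there is a variable $K\ge1$ with a Gaussian tail, depending only on $\cN$ restricted to times in $(0,T]$, such that for every initial condition
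\begin{equation}\label{eq:approx}
n(T)\le C(|\kappa|+K),\qquad|n(t)-y_\kappa(t)|\le\varepsilon|\kappa|+CK\quad\text{for }\varepsilon\le t\le T .
\end{equation}
Let $v(s)$ be the expression in parentheses in \eqref{eq:fluid}, with $y$ replaced by $n$. Then
\[
v(t)=\int h(t-s)\,\kappa(\d s)+\int_{(0,t)}(h(t-s)+a)\,N(\d s),\qquad\log\lambda(t)=\nu+v(t)-an(t-).
\]
Let $K'$ be the least integer $y\ge1$ with $\cN((0,T]\times(0,e^{-y}])\le y$. Looking at the last accepted point up to time $t$ with height above $e^{-K'}$, we get $n(t)\le(\Phi n)(t)+CK'$. By Gronwall's lemma, $|\kappa|+n(T)\le X:=C(|\kappa|+K')$. So $v$ is Lipschitz on $(0,T]$ with constant $CX$.

Cut $(0,T]$ into $Q$ equal intervals. Let $K''\ge1$ be the least integer such that, for every integer $y\ge K''$ and each of these intervals $I$, the box $I\times(0,e^y]$ contains more than $y^2$ points of $\cN$. Both $K'$ and $K''$ have Gaussian tails.

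Let $t\ge T/Q$ and $0<s\le t$. One of the intervals $I$ is contained in $(0,t]$ and lies within $2T/Q$ of $s$. On it,
\[
\log\lambda\ge u:=\nu+v(s)-CX/Q-an(t).
\]
If $\lfloor u\rfloor\ge K''$, then more than $\lfloor u\rfloor^2$ points are accepted. Hence $u\le K''+\sqrt X+1$ in all cases. With $K=K'+K''$ we obtain
\[
|n-\Phi n|\le C(X/Q+\sqrt X+K)\ \text{ on }[T/Q,T],\qquad|n-\Phi n|\le CX\ \text{ on }(0,T/Q).
\]
Gronwall's lemma gives $|n-y_\kappa|\le C(X/Q+\sqrt X+K)$ on $[T/Q,T]$, with $C$ independent of $Q$. Since $\sqrt X\le X/Q+Q$, a large $Q$ gives \eqref{eq:approx}.

\step{Step 2 (the implications).} Assume (i), and apply \eqref{eq:approx} with $\varepsilon=\min\{1/8,T-L\}$ on successive intervals of length $T$. For $X_j=N((jT-L,jT])$ we get
\[
X_j\le\tfrac34X_{j-1}+CK_j,\qquad N(((j-1)T,jT])\le C(X_{j-1}+K_j),
\]
with i.i.d.\ $K_j$. Taking $T$ as the unit of time changes $\nu$ by $\log T$, and these bounds then give \eqref{eq:dom} with $g(l)=(7/8)^l$. The proof of Theorem~\ref{thm:stab} yields (ii). Clearly (ii) implies (iii).

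Assume (iii). Choose $T>L$ with $Ce^{-cT}\le1/4$ in \eqref{eq:mean}. Taking expectations in \eqref{eq:approx}, we get $y_\kappa(T)-y_\kappa(T-L)\le|\kappa|/2+C$ for all initial conditions $\kappa$. Any finite measure on $(-L,0]$ is a weak limit of $\kappa^{(M)}/M$ as $M\to\infty$, with initial conditions $\kappa^{(M)}$. The first integrals in \eqref{eq:fluid} then converge uniformly, because $h$ is Lipschitz. The solutions converge too, by Gronwall's lemma. Since $y_{M\kappa}=My_\kappa$, we obtain (i).
\end{proof}

\begin{proof}[Verification of Example~\ref{ex:gap}]
The $n$th summand of $H$ is supported in $[n,n+4.1\delta]$, and $H$ is Lipschitz on $(0,\infty)$ with $H(0+)=-1$. Let $\mu=\kappa+\d y_\kappa$ and $u=H*\mu$. For $t>0$, equation \eqref{eq:fluid} says that $y_\kappa$ is continuous and $u(t)\le0$, with equality on the support of $\d y_\kappa$. At a point $t>2$ of this support,
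\[
0\le u(t)-\vartheta(\rho*u)(t)=\bigl((f-\vartheta^r\rho^{*r}*f)*\mu\bigr)(t).
\]
The kernel on the right equals $-1$ on $(0,\delta]$. It is at most $2/3$ on $(3\delta,4\delta)$, at most $\vartheta^r$ on $(r,r+3\delta)$, and nonpositive elsewhere. We have $2/3+3\vartheta^r<0.9$. So $\mu([t-\delta,t])$ is at most $0.9$ times the largest mass of an interval of length $\delta$ in $[t-r-1,t-3\delta]$. Since $y_\kappa(3)\le C|\kappa|$, these masses are at most $C|\kappa|e^{-ct}$. This gives Theorem~\ref{thm:fluid}(i).

Next put $T_l=l(2+3.5\delta)$ for $l\ge0$. Place two bursts of mass $1.2^l$ at $T_l$ and $T_l+1-\delta/10$. Split each into atoms of mass at most $1$ within an interval of length $\delta/20$. An atom of generation $l\ge1$ receives at least $-1.2^l$ from its own burst, and at least $\frac43\vartheta^3\,1.2^{l-1}>1.2^l$ from generation $l-1$. It receives nothing from the other bursts. Every initial segment is therefore feasible, so $\Gamma(H)=\infty$.
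\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
By continuity it suffices to treat $\gamma>0$. Put $w(x)=\int_0^\infty e^{-\gamma r}h(x+r)\,\d r$, and suppose that $\alpha:=w(0)>0$. Let $N$ be a stationary solution with finite mean, and put
\[
W(t)=\int_{(-\infty,t]}w(t-s)\,N(\d s),\qquad U=\log\lambda-\nu .
\]
Both are integrable. Since $w'=\gamma w-h$, we have $\d W=(\gamma W-U)\,\d t+\alpha\,\d N$. For $\phi(x)=\min\{1,e^{x_0-x}\}$, with $\phi'(x_0):=0$, stationarity gives
\[
\E\bigl[\phi'(W)(\gamma W-U)+\lambda\,(\phi(W+\alpha)-\phi(W))\bigr]=0 .
\]
The integrand is nonpositive on $\{W\le x_0\}$. On $\{W>x_0\}$ it equals $\phi(W)(-\gamma W+U-(1-e^{-\alpha})e^{\nu+U})$, which is negative if $x_0$ is large. So $W(0)$ has a finite essential supremum $x^*$.

Since $\lambda>0$, with positive probability a point occurs while $W>x^*-\alpha/2$. Then $W>x^*$ on a time interval of positive length. This contradicts the definition of $x^*$.
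\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Choose $\gamma>0$ with $\gamma_j\le\gamma$ if $\alpha_j>0$ and $\gamma_j\ge\gamma$ if $\alpha_j<0$. Then
\[
\int_0^\infty h(t)\cos(\omega t)\,\d t=\sum_j\frac{\alpha_j/\gamma_j}{1+\omega^2/\gamma_j^2}\le\frac{\sum_j\alpha_j/\gamma_j}{1+\omega^2/\gamma^2}.
\]
Apply Proposition~\ref{prop:gain}(ii) with Theorem~\ref{thm:stab}, or Proposition~\ref{prop:nec}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:burst}]
\step{Step 1 (geometry of the sites).} Linear independence has two consequences. First, if $i\not\equiv j\pmod J$, the difference $t_j-t_i$ determines $(i,j)$ up to adding a multiple of $(J,J)$.

Second, if $t$ is not a site, then $t-t_i\notin D$ for at least one of any three consecutive indices $i$. Indeed, if $t-t_i\in D$, then $t\equiv t_i+t_m-t_l$ modulo $P$ for some $m,l$. The vector $e_i+e_m-e_l\in\Z^J$, with indices taken modulo $J$, is determined by $t$. It is not a unit vector, because $t$ is not a site. So it has at most two positive coordinates, and the $i$th is one of them. This cannot happen for three different classes $i$.

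Let $4\eta_1$ be the least distance between distinct points of $D\cup\{L\}$. By compactness and periodicity there is $\eta_2>0$ such that, for every $j$,
\begin{equation}\label{eq:excl}
\max_{j-3\le i<j}\operatorname{dist}(t-t_i,D)\ge\eta_2\qquad\text{for }t\in[t_{j-1}+\eta_1,\,t_j-\eta_1].
\end{equation}
Put $\eta=\min\{\eta_0,\eta_1,\eta_2\}/(20q)$, and note that $q\ge4$.

\step{Step 2 (the memory function).} Put $d_j=t_j-t_{j-1}$, $\bar c=\max|c_{ij}|$ and $B=B_0+31\bar c+2\Lambda(q\bar c+1)$. Define widths by $w_j=0.9\eta$ if $j$ is a timer, and $w_j=w_{j-1}+\eta/(10J)$ otherwise. Then $w_j\le\eta$. Set
\begin{align*}
h(r)&=-a&&\text{for }0<r\le6\eta,\\
h(t_j-t_i+r)&=c_{ij}&&\text{for }-5q\eta<r\le5q\eta,\text{ if }i\prec j\text{ and }i\le j-2,\\
h(d_j+r)&=c_{j-1,j}&&\text{for }-w_j/2<r\le w_j/2,\text{ if $j$ is not a timer},\\
h(d_j+r)&=c_{j-1,j}(1-2r^2/\eta^2)&&\text{for }-2\eta<r\le2\eta,\text{ if $j$ is a timer}.
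\end{align*}
Set $h=-B$ on the rest of $(0,L]$ and $h=0$ on $(L,\infty)$. By Step 1 this definition is consistent. Property (a) holds, $h\le\bar c$, and the process does not explode.

\step{Step 3 (formations).} We shall group the points of $N$ into consecutive \emph{bursts}. Let $M_i$ be the size of burst $i$ and $s_i$ the mean of its points. Put $x_i=s_{i-1}+d_i$ and $\tau_i=x_i+3\eta$, and call $(x_i-3\eta,\tau_i]$ \emph{slot} $i$. We say that $N$ is \emph{in formation at stage $j-1$} if:
\begin{itemize}
\item all its points in $(\tau_{j-1}-L,\tau_{j-1}]$ belong to the bursts $j-q,\dots,j-1$;
\item each such burst $i$ has diameter at most $w_i$ and, for $i>j-q$, lies in slot $i$.
\end{itemize}
Suppose that this holds and that $j$ is safe. Write $X=X_j$. For a point $s$ of burst $i$, where $j-q\le i<j$,
\begin{equation}\label{eq:offset}
|x_j-s-(t_j-t_i)|\le3\eta(j-1-i)+\eta .
\end{equation}
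Call $(\tau_{j-1},x_j-3\eta]$ the \emph{gap}. Put
\[
v(t)=\int_{(-\infty,\tau_{j-1}]}h(t-s)\,N(\d s),\qquad n(t)=N((\tau_{j-1},t]).
\]
If the gap is empty, then $\log\lambda(t)=\nu+v(t)-an(t-)$ throughout the gap and slot $j$. Burst $j$ consists of the points in slot $j$.

\step{Step 4 (the input in the gap).} Let $t$ be in the gap and put $\tilde t=t-s_{j-1}+t_{j-1}$. We claim that $h(t-s)=-B$ for all points $s$ of one of the bursts.
\begin{itemize}
\item If $\tilde t>t_j-\eta_1$, take burst $j-1$. Then $t-s-d_j\in(-\eta_1-\eta,-2\eta]$.
\item If $\tilde t<t_{j-1}+\eta_1$, take burst $j-2$. Then $t-s-d_{j-1}\in(2\eta,\eta_1+4\eta)$.
\item Otherwise, take the burst $i$ given by \eqref{eq:excl} for $\tilde t$. By \eqref{eq:offset}, $t-s$ is within $7\eta$ of $\tilde t-t_i$. So it lies in $(0,L)$ at distance more than $5q\eta$ from $D$.
\end{itemize}
The claim follows. Since $j$ is safe, $v(t)\le q\bar cX-BX/\Lambda\le-X$ in the gap.

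\step{Step 5 (the input in the slot).} Let $t$ be in slot $j$. By \eqref{eq:offset}, a burst $i\le j-2$ contributes exactly $c_{ij}M_i$ to $v(t)$ if $i\prec j$, and nothing otherwise. For $s$ in burst $j-1$ we have $|t-s-d_j|\le4\eta$. We now choose a test interval $F$ in the slot.

Suppose that $j$ is not a timer. Let $M(t)$ be the number of points $s$ of burst $j-1$ with $t-s-d_j\in(-w_j/2,w_j/2]$. The other points of that burst contribute $-B$ each. Therefore
\[
v(t)\le V:=\sum_{i\prec j}c_{ij}M_i,\qquad\text{and}\qquad v(t)\le-X\ \text{ if }M(t)\le M_{j-1}/2 .
\]
Since burst $j-1$ has diameter at most $w_{j-1}$, we have $M(t)=M_{j-1}$, and hence $v=V$, on an interval $F$ of length $\eta/(10J)$.

Suppose that $j$ is a timer, and put $A=c_{j-1,j}M_{j-1}$. The empirical variance $\sigma^2$ of burst $j-1$ is at most $\eta^2/4$. Since $B\ge31\bar c$,
\begin{equation}\label{eq:parab}
v(t)\le V-2A(t-x_j)^2/\eta^2,\qquad V:=A(1-2\sigma^2/\eta^2)\in[A/2,A],
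\end{equation}
with equality if $|t-x_j|<\eta$. Take $F=(x_j,x_j+\eta/20]$. On it $v\ge V-A/200$.

\step{Step 6 (the errors).} Let $\xi'$ be the least $y\ge0$ such that $\lambda\ge e^{-y}$ at all points of $N$ in $(\tau_{j-1},\tau_j]$. Put $v_F=\inf_Fv$. Let $\xi''=(\nu+v_F-an(\sup F))^+$ if the gap is empty, and $\xi''=0$ otherwise. Define $\xi_j=a+\max\{\xi',\xi''\}$.

In this step, condition on $\F_{\tau_{j-1}}$. The expected number of points with $\lambda<e^{-y}$ is at most $(\tau_j-\tau_{j-1})e^{-y}$. Hence $\P(\xi'>y)\le Ce^{-y}$.

Next consider the times $t\in F$ at which $n(t-)=m$, on the event that the gap is empty. At these times $\lambda\ge e^{\nu+v_F-am}$, and at most one of them is a point of $N$. Their expected total length is therefore at most $e^{am-\nu-v_F}$. If $\xi''>y$, all of $F$ is spent in states $m$ with $am<\nu+v_F-y$. Summing over these $m$ and using Markov's inequality, we get
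\[
\P(\xi''>y)\le\frac{e^{-y}}{|F|(1-e^{-a})}.
\]
Thus $\E[e^{\xi_j/2}\mid\F_{\tau_{j-1}}]\le C_2$, where $C_2$ does not depend on $\nu$, $\theta$ or the burst sizes.

\step{Step 7 (the next burst).} Suppose that $\xi_j\le C_1j$, so that $|\nu|+\xi_j\le\theta X$. Let $\theta<1$ be so small that $\theta\Lambda\le c_{i-1,i}/200$ for all timers $i$. Then no point occurs where $v\le-X$. In particular, the gap is empty.

If $j$ is not a timer, every point $t$ of burst $j$ has $M(t)>M_{j-1}/2$. Two such times are less than $w_j$ apart, since otherwise they would count disjoint sets of points. Moreover $aM_j\ge\nu+V-\xi''$. If $M_j\ge1$, the last point of the burst gives $a(M_j-1)\le\nu+V+\xi'$. This proves \eqref{eq:ord}.

If $j$ is a timer, then $|\nu|+\xi_j\le A/200$. By \eqref{eq:parab}, $v\le-A/8$ up to time $x_j-3\eta/4$, so no point occurs until then. At the end of $F$ we have $an\ge V-A/100$. After time $x_j+3\eta/20$ we have $v\le V-9A/200$, so no point occurs there either. The burst thus has diameter at most $0.9\eta$. Its size satisfies $V-A/100\le aM_j\le V+A/200$, which gives \eqref{eq:timer}.

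In both cases $N$ is in formation at stage $j$, provided $M_j\ge1$. If $M_j=0$, then $j+1$ is not safe.

\step{Step 8 (escape).} Start with at most $R$ points in $(-L,0]$. Consider the event that $N$ has exactly $M_i$ points in $L+t_i-t_{1-q}+(0,\eta/10]$ for $-q<i\le0$, and no other point in $(0,\tau_0]$. On this event $N$ is in formation at stage $0$. Since $h$ is bounded, the intensity stays between two positive constants as long as the total number of points is bounded. So the event has probability at least some $p(R)>0$.

From then on, apply Steps 3--7 as long as the formation persists and the indices are safe. Afterwards put $M_j=\xi_j=0$. Choose $C_1$ with $C_2e^{-C_1/2}\le1/3$. By Step 6,
\[
\P(\xi_1+\dots+\xi_j>C_1j\text{ for some }j)\le\sum_{j\ge1}3^{-j}=\tfrac12 .
\]
On the complementary event, $(M_j,\xi_j)$ is a run, so all indices are safe by hypothesis. For $t\in(\tau_{j-1},\tau_j]$ we then have $N((t-L,t])\ge M_{j-1}\ge C_1j/(\theta\Lambda)$.

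Let $\mathcal A=\{N((t-L,t])\to\infty\}$. We have shown that $\P(\mathcal A\mid\F_t)\ge p(R)/2$ whenever $N((t-L,t])\le R$. On $\mathcal A^c$ this happens, for some $R$, at arbitrarily large rational $t$. By L\'evy's zero--one law, $\P(\mathcal A)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Part (i) follows from Proposition~\ref{prop:gain}(iii) and Theorem~\ref{thm:stab}. For (ii), let $0<\varepsilon<1$. It suffices to achieve $\langle(h-H)^+\rangle\le C\varepsilon$ with an absolute constant $C$. We turn a large feasible train into an amplifier, and feed its output back into its input.

\step{Step 1 (the amplifier).} Put $a=B_0=1+\sup|H|$, and let $\beta$ be the sequence attached to $H$. Choose, in this order:
\begin{itemize}
\item an integer $\ell\ge n_0$ with $\omega:=\sum_{l>\ell}l\beta(l)\le\varepsilon^3/a^2$ and $\langle H1_{(\ell,\infty)}\rangle\le\varepsilon$;
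\item $\gamma\in(0,1)$ with $\varepsilon':=\beta(0)(e^{\gamma\ell}-1)\le\varepsilon/\ell$;
\item a train $\mu$, feasible for $H$, with $R:=\|\mu\|\ge a^3/(\gamma\varepsilon^3)$.
\end{itemize}
After an integer shift and deletion of the last atoms, we may assume that $\mu_0=R$ and that $\mu$ has no atom in $(0,\infty)$. Denote its atoms by $t_1<\dots<t_{J-2}$, their masses by $m_j$ and their bins by $n(j)\le0$. For $1\le j\le J-2$ and $1\le i<j$ put
\[
y_j=e^{\gamma n(j)}m_j,\qquad c_{ij}=H(t_j-t_i)+\varepsilon'1\{n(j)-n(i)\le\ell\}.
\]
With $l=n(j)-n(i)$, the quantity $(e^{\gamma n(j)}-e^{\gamma n(i)})m_i$ equals $(e^{\gamma l}-1)y_i$, and it is at most $\gamma le^{\gamma n(j)}m_i$. Use the first form for $l\le\ell$ and the second for $l>\ell$. Feasibility then gives
\[
\sum_{1\le i<j}c_{ij}y_i\ge-e^{\gamma n(j)}(1+\gamma R\omega).
\]
Add a site $t_0=t_1-\ell-1$ with $y_0=\varepsilon^2R/(12a^2)$. Define $c_{0j}$ by
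\begin{equation}\label{eq:nominal}
ay_j=\sum_{0\le i<j}c_{ij}y_i .
\end{equation}
Then $c_{0j}\le\alpha_{n(j)}$, where $\alpha_n:=e^{\gamma n}(2a+\gamma R\omega)/y_0$. Since $\sum_{n\le0}e^{\gamma n}\le2/\gamma$, our choices give $\sum_{n\le0}\alpha_n\le72\varepsilon$.

\step{Step 2 (the circuit).} Add a site $t_{J-1}=\ell+1$, with $c_{i,J-1}=\varepsilon$ for the atoms $t_i$ of $\mu$ in $\Delta_0$. Add a site $t_J=2\ell+2$, with $c_{J-1,J}=\varepsilon$. Extend periodically with $P=t_J-t_0$. The timers are the multiples of $J$, and all other coefficients are zero. With $y_{J-1}=\varepsilon R/a$, equation \eqref{eq:nominal} holds for $j=J-1$ as well. Two sites are at least $\ell+1$ apart, unless they belong to the same copy of $\mu$.

Keep the coefficients fixed and move the sites slightly, so that $t_1,\dots,t_J,P$ become linearly independent and all distances within $\mu$ strictly decrease. Choose $L\in(P,P+1)$ outside $D$. We now have a circuit. Let the displacements, and then $\eta_0$, be small enough. By left-continuity, $H$ is then at least its value at the old distance minus $\varepsilon/L$, throughout the $\eta_0$-neighborhood of each new distance within $\mu$.

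For any $h$ as in Lemma~\ref{lem:burst}(a) it follows that
\[
(h-H)^+\le\frac\varepsilon L1_{(0,L]}+\varepsilon'1_{(0,\ell+2]}+|H|1_{(\ell,\infty)}+\varepsilon1_{[\ell,\ell+3]}+\sum_{n\le0}\alpha_n1_{[n-2-t_0,\,n+1-t_0]}
\]
on $(0,\infty)$. Hence $\langle(h-H)^+\rangle\le C\varepsilon$.

\step{Step 3 (all indices are safe).} Take all starting values equal to $S_0$, and put $S_n=M_{nJ}$. Within one period, \eqref{eq:ord} is a perturbation of the triangular system \eqref{eq:nominal}, and $x\mapsto x^+$ is Lipschitz. So there is $A$, depending only on the circuit, with the following property. As long as the indices are safe and $|\nu|+\xi_i\le S_n/A$ for $nJ<i\le nJ+j$,
\[
\tfrac12\,y_jS_n/y_0\le M_{nJ+j}\le2\,y_jS_n/y_0,\qquad0<j<J .
\]
By \eqref{eq:timer} and the choice of $y_0$, we then have $2S_n\le S_{n+1}\le16S_n$. These bounds imply the first safety condition for a constant $\Lambda$ that depends only on the circuit.

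Take $h$, $C_1$ and $\theta$ from Lemma~\ref{lem:burst} for this $\Lambda$. Given $\nu$, choose $S_0$ so large that
\[
|\nu|+C_1J(n+1)\le2^nS_0\min\{1/A,\theta\}\qquad\text{for all }n\ge0 .
\]
Since $q>J$, we have $X_j\ge S_n$ for $nJ<j\le(n+1)J$. By induction all indices are safe. So $(\nu,h)$ is transient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Part (i) follows from Proposition~\ref{prop:gain}(i) and Theorem~\ref{thm:stab}. From now on let $kb\ge a$, so that $k\ge1$ and $b>0$.

\step{Step 1 (the circuit).} Since $k\delta<s_0$, we can choose $d>\delta$ and $L$ with $kd<L<\min\{s_0,(k+1)d\}$. Put $J=3(k+1)$ and $P=(k+1)d$. \emph{Generation} $n$ consists of three sites $t_{3n-2}<t_{3n-1}<t_{3n}$ very close to $nd$. We choose them periodic and linearly independent as required, with $L\notin D$.

If they are close enough, distances within a generation are below $\delta$. Distances between generations $1,\dots,k$ apart lie in $(\delta,L)$, and all others exceed $L$. In particular $q=3k+3$. The timers are the indices $3n-2$. Put
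\[
c_{3n-3,3n-2}=b/6,\qquad c_{3n-3,3n-1}=b/3,\qquad c_{i,3n}=b\ \text{ for $i$ in generations }n-k,\dots,n-1 .
\]
Put $c_{ij}=-a$ within a generation, and let all other coefficients be zero. With $B_0=a$ and $\eta_0$ small, the function $h$ of Lemma~\ref{lem:burst} satisfies \eqref{eq:env}.

\step{Step 2 (comparable sizes).} Take all starting values equal to $M$. Write $(G_n,E_n,F_n)=(M_{3n-2},M_{3n-1},M_{3n})$, and put $S_n=G_n+E_n+F_n$ and $\Sigma_n=\sum_{l=1}^kS_{n-l}$. Suppose that the indices are safe and that $|\nu|+\xi_j\le bF_{n-1}/18$ in generation $n$. Then \eqref{eq:timer} and \eqref{eq:ord} give, in turn,
\[
aG_n,\ aE_n\in[\tfrac1{18}bF_{n-1},\tfrac13bF_{n-1}],\qquad a(G_n+E_n)\le\tfrac12bF_{n-1},\qquad aF_n\ge\tfrac13b\Sigma_n,
\]
and
\begin{equation}\label{eq:S}
|aS_n-\nu-b\Sigma_n|\le\xi_{3n}.
\end{equation}
Hence $b\Sigma_n/2\le aS_n\le2b\Sigma_n$ and $F_n\ge S_n/6$. The lower bound, applied to $S_{n-1}$, shows that $\Sigma_n\le CS_{n-1}$. So consecutive $S_n$ are comparable, and $G_n,E_n,F_n$ are comparable to $S_n$, with constants depending only on $a,b,k$.

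This gives the first safety condition with some $\Lambda=\Lambda(a,b,k)$. Take $h$ and $C_1$ from Lemma~\ref{lem:burst}, and let $\theta\le b/(18\Lambda)$. The assumed bound on $|\nu|+\xi_j$ then follows from safety. It remains to check the second safety condition.

\step{Step 3 (growth).} Put $Q_n=\sum_{l=0}^{k-1}(k-l)S_{n-l}$. By \eqref{eq:S},
\[
Q_n-Q_{n-1}=kS_n-\Sigma_n\ge\Bigl(\frac{kb}a-1\Bigr)\Sigma_n+\frac ka(\nu-\xi_{3n}).
\]
We have $Q_{n-1}\le k\Sigma_n$, and $Q_{n-1}\le3k^2X_j$ for $j$ in generation $n$. It therefore suffices to show inductively that
\begin{equation}\label{eq:safe}
|\nu|+3C_1(n+1)\le\theta Q_n/(3k^2),\qquad n\ge0 .
\end{equation}

Let $kb>a$. Safety gives $|\nu|+\xi_{3n}\le\theta\Lambda\Sigma_n$. For small $\theta$ we get $Q_n\ge(1+c)Q_{n-1}$, with $c>0$ independent of $\nu$ and $M$. For every $\nu$, a large $M$ then gives \eqref{eq:safe}.

Let $kb=a$. Summing the increments, we get $Q_n\ge Q_0+k(\nu-3C_1)n/a$. If $\theta(\nu-3C_1)\ge9kaC_1$, a large $M$ again gives \eqref{eq:safe}.

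In both cases Lemma~\ref{lem:burst}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mom}]
The upper bounds follow from \eqref{eq:Y}, the inequality $N^*_n\le C_0Y_n$ and the Gaussian tail of $Y_n$. The change of time unit in Theorem~\ref{thm:fluid} affects only $c$.

Now let $h$ be bounded. For some $R$, with positive probability the past of $N^*$ contributes at least $-R$ to the log-intensity throughout $(0,1]$. On that event, and until the $n$th point, the intensity on $(0,1]$ is at least $\lambda_n=\exp\{\nu-R-n\sup|h|\}$. So $\P(N_1^*\ge n)\ge c\,e^{-\lambda_n}\lambda_n^n/n!\ge e^{-Cn^2}$.
\end{proof}

\end{document}
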